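\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dem}[1]{\mathcal{H}^d_{#1}}
\newcommand{\demdg}[1]{\mathscr{H}^d_{#1}}
\newcommand{\der}[1]{\mathcal{D}(#1)}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\REnd}{\mathbb{R}\mathrm{End}}
\newcommand{\lox}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\chr}{char}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
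\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[A combinatorial Auslander correspondence]{A combinatorial Auslander correspondence for\\ proper connective DG-algebras via DG-mesh algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field, we classify the Auslander $d$-truncated proper connective DG-algebras, and with them the $d$-truncated proper connective DG-algebras of finite representation type. In characteristic different from $2$, both classes are in bijection with the finite translation quivers satisfying three numerical conditions, and the Auslander DG-algebras are the DG-mesh algebras of these quivers. In characteristic $2$ the only further invariant is a set of periodic components, taken from an explicit list. This invariant is needed for every $d$.
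\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Auslander \cite{Aus71} identified the representation-finite algebras, up to Morita equivalence, with the algebras of global dimension at most $2$ and dominant dimension at least $2$. Mochizuki has carried this over to DG-algebras. Fix $d\geq1$, and let $\Lambda$ be a proper connective DG-algebra which is \emph{$d$-truncated}, that is, $H^i\Lambda=0$ for $i\leq-d$. Its \emph{$d$-extended module category} $\dem\Lambda$ consists of the objects of the derived category whose cohomology is finite-dimensional and lies in degrees $-d+1,\dots,0$. One calls $\Lambda$ \emph{representation-finite} if $\dem\Lambda$ has an additive generator $M$. One calls it \emph{Auslander} if the extriangulated category $\dem\Lambda$ has global dimension at most $d+1$ and dominant dimension at least $d+1$.

\begin{fact}[{\cite[Theorem~0.5]{Moc26}}]\label{fact:moc}
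The assignment $\Lambda\mapsto\tau^{\leq0}\REnd_\Lambda(M)$ is a bijection from the Morita equivalence classes of representation-finite $d$-truncated proper connective DG-algebras to those of Auslander $d$-truncated proper connective DG-algebras.
\end{fact}

Both sides of this bijection consist of DG-algebras, and it does not say what they look like. For $d=1$ and an algebraically closed field, much more is known. Finite Auslander--Reiten quivers were characterized by Bongartz--Gabriel \cite{BG82}, Igusa--Todorov \cite{IT84b} and Brenner \cite{Bre86}. By the work of Bautista--Gabriel--Roiter--Salmer\'on on multiplicative bases \cite{BGRS85}, every Auslander algebra in characteristic different from $2$ is a mesh algebra. Riedtmann \cite{Rie83} showed that this fails in characteristic $2$.

For $d\geq2$, the results known to us concern special families. The closest one is due to Jin \cite{Jin20}, who realized the translation quivers attached to $(-d)$-Calabi--Yau configurations by $d$-symmetric DG-algebras. Rundsveen \cite{Run26} and Hiramae \cite{Hir26} decided when $\dem\Lambda$ is of finite type for truncated Nakayama algebras and for self-injective algebras. A presentation by a DG-quiver is given in \cite{Moc26} for $\Lambda=k(1\to2)$ and $d=2$. For triangulated categories, presentations of this kind were found by Kalck--Yang \cite{KY16} under a standardness hypothesis and by Hanihara \cite{Han26} for Dynkin quivers. In that setting, Muro \cite{Mur22} proved uniqueness of enhancements in finite type, and Tomonaga \cite{Tom26} gave an Auslander correspondence for higher stable DG-categories.

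In this paper we classify both sides of Fact~\ref{fact:moc}, for every $d$ and over every algebraically closed field $k$. The classifying objects are as follows. For a vertex $x$ of a finite translation quiver $Q$, let $\theta x\in\ZZ Q_0$ be the sum of its direct predecessors, and put $\tau x=0$ if $x$ is projective. Let $\pi$ be the projection of $\ZZ Q_0$ onto the span of the projective vertices. We write $v_+$ for $v$ with its negative coefficients replaced by $0$, and set
\begin{equation}\label{eq:knit}
\theta_{-1}x=0,\qquad\theta_0x=x,\qquad\theta_{n+1}x=(\theta\theta_nx-\tau\theta_{n-1}x)_+ .
\end{equation}

\begin{definition}\label{dfn:quiver}
We call $Q$ a \emph{$d$-Auslander quiver} if the following hold.
\begin{itemize}
\item[(A1)] For every vertex $x$ we have $\theta_nx=0$ for $n\gg0$.
\item[(A2)] The endomorphisms of $\ZZ Q_0$ given by $\eta x=\sum_n\theta_nx$ and $\omega=(1-\theta+\tau)\eta-1$ satisfy $\omega^d=0$.
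\item[(A3)] For every projective vertex $p$ there is a vertex $x$ with $\pi\eta\omega^{d-1}x=p$ and $\pi\eta\omega^jx=0$ for $0\leq j<d-1$.
\end{itemize}
\end{definition}

\begin{definition}\label{dfn:exceptional}
The \emph{periodic components} of $Q$ are the connected components of the full subquiver on the $\tau$-periodic vertices, where $x$ and $\tau x$ count as adjacent. A periodic component is \emph{exceptional} if it is isomorphic to one of
\[
\ZZ D_n/\langle\tau^r\iota^{r+1}\rangle\ \ (1\leq r\leq n-3),\qquad \ZZ E_6/\langle\tau^4\iota\rangle,\qquad \ZZ E_7/\langle\tau^7\rangle,\qquad \ZZ E_8/\langle\tau^{13}\rangle,
\]
where $\iota$ is a diagram automorphism of order $2$. A \emph{marking} of $Q$ is a set $J$ of exceptional components, which is required to be empty unless $\chr k=2$.
\end{definition}

To a pair $(Q,J)$ we attach a DG-algebra $\Gamma(Q,J)$. It is the completed path algebra of $Q$ with one extra arrow $h_x\colon\tau x\to x$ of degree $-1$ for each mesh. The differential of $h_x$ is the mesh relation, except that one longer path is added at one mesh of each component in $J$ (Definitions~\ref{dfn:mesh} and~\ref{dfn:marked}). Let $\Lambda(Q,J)=e\Gamma(Q,J)e$, where $e$ is the sum of the projective vertices. Our main result reads as follows.

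\begin{theorem}[$=$Theorem~\ref{thm:main}]
Let $k$ be algebraically closed. There are bijections between:
\begin{enumerate}
\item Morita equivalence classes of representation-finite $d$-truncated proper connective DG-algebras.
\item Morita equivalence classes of Auslander $d$-truncated proper connective DG-algebras.
\item Isomorphism classes of pairs $(Q,J)$, where $Q$ is a $d$-Auslander quiver and $J$ is a marking of $Q$.
\end{enumerate}
The pair $(Q,J)$ corresponds to $\Lambda(Q,J)$ in (1) and to $\Gamma(Q,J)$ in (2), and $Q$ is the Auslander--Reiten quiver of $\dem{\Lambda(Q,J)}$.
\end{theorem}

\begin{cor}[$=$Corollary~\ref{cor:main}]
For every $d\geq1$, the following hold for representation-finite $d$-truncated proper connective DG-algebras $\Lambda$.
\begin{enumerate}
\item The Auslander--Reiten quiver of $\dem\Lambda$ is a complete Morita invariant if and only if $\chr k\neq2$.
\item There are only finitely many Morita equivalence classes with a given number of indecomposable objects.
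\item In every characteristic, $\Lambda$ is determined up to Morita equivalence by the $k$-linear category $\dem\Lambda$ and the action of $\tau$ on its isomorphism classes.
\end{enumerate}
\end{cor}

The proof has three parts. In Section~\ref{sec:mesh} we show that an Auslander DG-algebra is determined by $\tau$ and by its zeroth cohomology, which is defined by deformed mesh relations. In Section~\ref{sec:deform} we classify these deformations. They are supported on the periodic components, where they are measured by twisted traces on Dynkin preprojective algebras. Such traces also exist in characteristics $3$ and $5$. We exclude the corresponding components by observing that Definition~\ref{dfn:quiver} does not involve the field, so that a theorem of Lenzing can be applied in all characteristics at once. In Section~\ref{sec:main} we identify the quivers which occur. Deformed mesh relations and their connection with Hochschild (co)homology were studied earlier in \cite{Buc98,BES07,CBK22}.

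For $d=1$ the theorem is in substance contained in the classical work quoted above, although we do not use \cite{BGRS85}. Unlike Fact~\ref{fact:moc}, it requires an algebraically closed field. We do not decide whether the three exceptional quivers of type $E$ actually occur in a $d$-Auslander quiver; the theorem does not depend on this.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|>{\centering\arraybackslash}m{7cm}|>{\centering\arraybackslash}m{7cm}|}
\hline
Mochizuki's correspondence \cite{Moc26} & This paper\\ \hline
DG-algebra $\Gamma=\tau^{\leq0}\REnd_\Lambda(M)$ & finite translation quiver $Q$ with a marking $J$\\ \hline
global and dominant dimension of $\dem\Gamma$ & numerical conditions (A1)--(A3)\\ \hline
$\Gamma$ is characterized homologically & $\Gamma$ is given by generators and differentials\\ \hline
$d=1$: the Auslander correspondence & $d=1$: classification of Auslander algebras\\ \hline
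\end{tabular}
\medskip
\caption{The two correspondences.}
\end{table}

\section{Translation quivers and DG-mesh algebras}\label{sec:mesh}

Throughout, $k$ is an algebraically closed field, $D=\Hom_k(-,k)$, and paths are composed from right to left. Connective DG-algebras are taken to be concentrated in non-positive degrees. We identify a DG-category with finitely many objects with the direct sum of its morphism complexes.

\subsection{Auslander--Reiten quivers of extended module categories}

Let $\Lambda$ be a $d$-truncated proper connective DG-algebra. We write $\pvd\Lambda\subset\der\Lambda$ for the subcategory of objects with finite-dimensional total cohomology. It is Hom-finite. Let $\demdg\Lambda$ be the DG-category with the objects of $\dem\Lambda$ and the morphism complexes $\tau^{\leq0}\RHom_\Lambda(X,Y)$. As in \cite{Moc26}, $\Lambda$ and $\Lambda'$ are \emph{Morita equivalent} if $\demdg\Lambda$ and $\demdg{\Lambda'}$ are quasi-equivalent.

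\begin{fact}[{\cite{MP26}; see also \cite[Section~1]{Moc26}}]\label{fact:AR}
The category $\dem\Lambda$ is a Krull--Schmidt extriangulated category with projectives $\add\Lambda$ and injectives $\add D\Lambda[d-1]$, and it has Auslander--Reiten conflations. The sink morphism of an indecomposable projective $P$ has as its cone the simple top of $H^0P$. The source morphism of an indecomposable injective $I$ has as its cocone the simple socle of $H^{-d+1}I$, placed in degree $-d+1$.
\end{fact}

\begin{notation}
If $\Lambda$ is representation-finite, $\Gamma_\Lambda$ denotes the full DG-subcategory of $\demdg\Lambda$ on a set of representatives of the indecomposable objects. Thus $\Gamma_\Lambda=\tau^{\leq0}\REnd_\Lambda(M)$ for a basic additive generator $M$. We write $\AR(\Lambda)$ for the Auslander--Reiten quiver of $\dem\Lambda$, together with its translation.
\end{notation}

The five lemma gives the following statement in the derived category of any connective DG-algebra.

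\begin{lemma}\label{lem:trunc}
A triangle $U\to V\to W\to U[1]$ induces a triangle
\[
\Cone(\tau^{\leq0}U\to\tau^{\leq0}V)\to\tau^{\leq0}W\to\Coker(H^0V\to H^0W)\dashrightarrow.
\]
\end{lemma}

\subsection{\texorpdfstring{The notion of DG-algebras of type $Q$}{The notion of DG-algebras of type Q}}

A \emph{translation quiver} is a quiver $Q$ without multiple arrows, together with a partially defined injection $\tau$ on $Q_0$ such that, whenever $\tau x$ is defined, there is an arrow $\alpha\colon y\to x$ if and only if there is an arrow $\sigma\alpha\colon\tau x\to y$. A vertex is \emph{projective} if it is not in the domain of $\tau$, and \emph{injective} if it is not in the image. We allow $\theta x=0$ for non-projective $x$. The \emph{mesh algebra} $k(Q)$ is the path algebra modulo the elements
\[
m_x=\sum_{\alpha\colon y\to x}\alpha\cdot\sigma\alpha\qquad(x\text{ non-projective}).
\]
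It is graded by path length. From now on $Q$ is finite.

A Krull--Schmidt category $\mathcal C$ is a \emph{$\tau$-category} if each indecomposable $X$ admits a complex $\tau X\to\theta X\to X$ inducing a minimal projective presentation of $\rad(-,X)$ and a surjection $\mathcal C(\theta X,-)\to\rad(\tau X,-)$, and if the dual condition holds. We use Iyama's form of the ladder theorem of Igusa--Todorov \cite{IT84a}.

\begin{fact}[{\cite[Theorems~4.1 and~7.1, Proposition~8.4]{Iya05}; see also \cite[Section~7]{INP24}}]\label{fact:ladder}
In a $\tau$-category, $\rad^n(-,X)/\rad^{n+1}(-,X)$ is isomorphic to the top of $\mathcal C(-,\theta_nX)$, where $\theta_n$ is given by \eqref{eq:knit}. The completed mesh category of a translation quiver is a $\tau$-category, and the complexes above are given by its meshes.
\end{fact}

\begin{remark}\label{rmk:ladder}
If $x$ is non-projective and $\theta x=0$, minimality forces us to replace $\tau x$ by $0$ in Fact~\ref{fact:ladder}. This does not affect \eqref{eq:knit}, since no arrow starts at $\tau x$ and so $\tau x$ never occurs in an element $\theta v$. In particular, $k(Q)$ is finite-dimensional if (A1) holds.
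\end{remark}

Let $\Gamma$ be a connective DG-category with object set $Q_0$. Assume that $A=H^0\Gamma$ is finite-dimensional with $A/\rad A=\prod_xke_x$. Put $P_x=\Gamma(-,x)$, and extend this notation additively to $\NN Q_0$. Let $S_x$ be the simple top of $H^0P_x$ and let $\rad P_x$ be the kernel of $P_x\to S_x$.

\begin{definition}\label{dfn:type}
Such a $\Gamma$ is \emph{of type $Q$} if the following hold.
\begin{itemize}
\item[(M1)] For every $x$, the object $\rad P_x\in\der\Gamma$ is the cone of a radical morphism $P_{\tau x}\to P_{\theta x}$.
\item[(M2)] For every non-projective $x$, we have $\RHom_\Gamma(S_x,\Gamma)\cong DS_{\tau x}[-2]$.
\end{itemize}
\end{definition}

Let $\Gamma$ be of type $Q$. By (M1), each $S_x$ is perfect and
\begin{equation}\label{eq:ext}
\sum_y\dim\Hom(S_x,S_y[i])\,y=x,\ \theta x,\ \tau x,\ 0\qquad\text{for }i=0,\ i=1,\ i=2,\ i\geq3.
\end{equation}
So $\Gamma$ determines the translation quiver $Q$, and $Q$ is the quiver of $A$. Taking cohomology in (M1) and (M2) gives exact sequences
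\begin{equation}\label{eq:pres}
\begin{gathered}
A(-,\tau x)\to A(-,\theta x)\to A(-,x)\to S_x\to0,\\
A(x,-)\to A(\theta x,-)\to A(\tau x,-)\to DS_{\tau x}\to0,
\end{gathered}
\end{equation}
the second for non-projective $x$. Both are induced by the same complex $\tau x\to\theta x\to x$. For non-projective $x$ we also have $\RHom(S_x,N)\cong N\lox_\Gamma DS_{\tau x}[-2]$, and hence
\begin{equation}\label{eq:serre}
\Hom(N,S_{\tau x}[i])\cong D\Hom(S_x,N[2-i])\qquad(N\in\der\Gamma).
\end{equation}

\begin{lemma}\label{lem:proj}
Let $N\in\der\Gamma^{\leq0}$. If $\Hom(N,S_y)$ is finite-dimensional and $\Hom(N,S_y[i])=0$ for all $y$ and all $i\geq1$, then $N\in\add\Gamma$.
\end{lemma}
\begin{proof}
Choose $P\in\add\Gamma$ and a morphism $P\to N$ inducing an isomorphism on the tops of $H^0$. Its cone has no non-zero morphism to any $S_y[i]$. Every non-zero $A$-module has a simple quotient, so the cone has no highest non-zero cohomology. It is therefore zero.
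\end{proof}

\begin{proposition}\label{prop:cohomology}
Let $\Gamma$ be of type $Q$.
\begin{enumerate}
\item Condition (A1) holds, $A(-,x)$ has dimension vector $\eta x$, and $\dim A=\dim k(Q)$.
\item We have $\omega x\in\NN Q_0$ and $\tau^{\leq-1}P_x\cong P_{\omega x}[1]$. Hence $H^{-j}P_x\cong A(-,\omega^jx)$ has dimension vector $\eta\omega^jx$.
\item $\Gamma$ is $d$-truncated if and only if $\omega^d=0$. In this case $\Gamma$ is proper and $A$ has finite global dimension.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $x$ is non-projective and $\theta x\neq0$, then both maps in $\tau x\to\theta x\to x$ are non-zero and radical, so both sequences \eqref{eq:pres} are minimal. For all other $x$, the $A$-module $S_x$ has projective dimension at most $1$. If $y$ is not of the form $\tau x$ with $\theta x\neq0$, it follows that $\Tor^A_2(S_x,DS_y)=0$ for all $x$, so $DS_y$ has projective dimension at most $1$. Thus the finitely generated projective $A$-modules form a $\tau$-category. Apply Fact~\ref{fact:ladder} and Remark~\ref{rmk:ladder}.

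(2) Put $N=(\tau^{\leq-1}P_x)[-1]$. The triangle $N[1]\to P_x\to H^0P_x\dashrightarrow$ gives
\[
\Hom(N,S_y[i])\cong\Hom(H^0P_x,S_y[i+2])\qquad(i\geq0).
\]
By \eqref{eq:ext} and Lemma~\ref{lem:proj}, $N\cong P_v$ for some $v\in\NN Q_0$. The function $\sum_{i,y}(-1)^i\dim\Hom(-,S_y[i])\,y$ is additive on triangles of perfect objects. Applied to the triangle above, it gives $x+v=(1-\theta+\tau)\eta x$. Hence $v=\omega x$.

(3) The first two assertions follow from (2). The long exact cohomology sequence of $P_{\tau x}\to P_{\theta x}\to\rad P_x\dashrightarrow$ is then a finite projective resolution of $\rad A(-,x)$.
\end{proof}

\subsection{The notion of DG-mesh algebras}

\begin{definition}\label{dfn:mesh}
For each non-projective vertex $x$, let $w_x$ be a linear combination of paths from $\tau x$ to $x$ of length at least $3$, and put $w=(w_x)$. Place $Q$ in degree $0$ and add an arrow $h_x\colon\tau x\to x$ of degree $-1$ for each such $x$. Let $L(Q,w)$ be the path algebra of this graded quiver, with the differential
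\[
\partial h_x=m_x-w_x .
\]
Let $\Gamma(Q,w)$ be its completion with respect to path length, formed in each degree. We call $\Gamma(Q,0)$ the \emph{DG-mesh algebra} of $Q$.
\end{definition}

We write $m_x-w_x=\sum_{\alpha\colon y\to x}\alpha f_\alpha$. Then $f_\alpha$ is $\sigma\alpha$ plus a combination of longer paths.

\begin{proposition}\label{prop:meshtype}
If $Q$ satisfies (A1), then $\Gamma=\Gamma(Q,w)$ is of type $Q$.
\end{proposition}
\begin{proof}
The algebra $H^0\Gamma$ is the completed path algebra modulo the closed ideal generated by the elements $m_x-w_x$. Its associated graded algebra is a quotient of $k(Q)$, so it is finite-dimensional. Sorting paths by their last arrow gives
\begin{equation}\label{eq:free}
\rad P_x=h_x\Gamma(-,\tau x)\oplus\bigoplus_{\alpha\colon y\to x}\alpha\,\Gamma(-,y)=\Cone\bigl((f_\alpha)\colon P_{\tau x}\to P_{\theta x}\bigr),
\end{equation}
which is (M1). Dualizing the resulting resolution of $S_x$, we see that $\RHom(S_x,\Gamma)[2]$ is the cone of a morphism whose underlying graded map is
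\[
\Gamma(x,-)[1]\oplus\bigoplus_{\alpha\colon y\to x}\Gamma(y,-)\to\Gamma(\tau x,-),
\]
given up to sign by right multiplication with $h_x$ and the $f_\alpha$. The leading terms $h_x$ and $\sigma\alpha$ are exactly the arrows starting at $\tau x$. By completeness, the map is an isomorphism onto the kernel of $\Gamma(\tau x,-)\to DS_{\tau x}$. This is (M2).
\end{proof}

Let $\Gamma$ be of type $Q$. A \emph{system of arrows} of $A=H^0\Gamma$ is a choice of an element $\bar\alpha\in\rad A(y,x)\setminus\rad^2A(y,x)$ for each arrow $\alpha\colon y\to x$. We write $u(\bar\alpha)\in A$ for the value of a linear combination $u$ of paths. The next proposition shows that relations in $A$ determine the whole DG-algebra.

\begin{proposition}\label{prop:lift}
Let $Q$ satisfy (A1) and (A2), and let $\Gamma$ be of type $Q$. If $A$ has a system of arrows with $m_x(\bar\alpha)=w_x(\bar\alpha)$ for all non-projective $x$, then $\Gamma$ is quasi-isomorphic to $\Gamma(Q,w)$, compatibly with the objects.
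\end{proposition}
\begin{proof}
We first construct a DG-functor from $L=L(Q,w)$ to $\Gamma$. Send each arrow $\alpha$ to a representative $\tilde\alpha\in\Gamma^0$ of $\bar\alpha$. For each $x$, the morphism $g=(\tilde\alpha)\colon P_{\theta x}\to\rad P_x$ induces a projective cover on $H^0$. It therefore differs from the morphism in (M1) by an automorphism of $P_{\theta x}$. So its cocone $K$ is isomorphic to $P_{\tau x}$, and $K\to P_{\theta x}$ is radical.

Let $x$ be non-projective. A morphism $P_{\tau x}\to K$ is represented by a pair $f\in\Gamma^0(\tau x,\theta x)$, $h\in\Gamma^{-1}(\tau x,x)$ with $\partial h=gf$. Take $f=(f_\alpha(\tilde\alpha))$. By hypothesis a suitable $h$ exists. If $\theta x\neq0$, the resulting morphism $P_{\tau x}\to K\cong P_{\tau x}$ is invertible, since otherwise the class of $f$ would lie in $\rad^2A$. If $\theta x=0$, then $f=0$ and we choose $h$ so that the morphism is invertible. Send $h_x$ to $h$.

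By construction, $\Cone(f)\to\rad P_x$ is a quasi-isomorphism for every vertex $x$. Formula \eqref{eq:free} also holds over $L$, so the counit $S_x\lox_L\Gamma\to S_x$ is invertible. By adjunction, restriction is an equivalence from $\pvd\Gamma$ onto the triangulated subcategory of $\der L$ generated by the $S_x$. The same is true for $L\to\Gamma(Q,w)$. We obtain a quasi-equivalence between the DG-enhancements of $\pvd\Gamma$ and $\pvd\Gamma(Q,w)$ which matches the simple modules. Both DG-algebras are proper by Proposition~\ref{prop:cohomology}. By Lemma~\ref{lem:proj}, the quasi-equivalence also matches the objects $P_x$, and the assertion follows.
\end{proof}

\section{Deformations of mesh relations}\label{sec:deform}

In this section $Q$ is a $d$-Auslander quiver. Our aim is to classify the DG-algebras of type $Q$.

\subsection{Periodic components}

Let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$, with its vertices coloured alternately even and odd. We realize $\ZZ\Delta$ with vertices $(t,v)$, where $t\in\ZZ$ has the parity of $v$. There is an arrow $(t,v)\to(t+1,v')$ for adjacent $v$ and $v'$, and $\tau(t,v)=(t-2,v)$. We call $t$ the \emph{level}.

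\begin{fact}[\cite{Rie80,HPR80}]\label{fact:HPR}
Let $R$ be a finite connected translation quiver without loops and without projective vertices. Suppose that there is a function $f\colon R_0\to\ZZ_{>0}$, extended additively, with $f(x)+f(\tau x)>f(\theta x)$ for all $x$. Then $R\cong\ZZ\Delta/\langle g\rangle$, where $\Delta$ is of type $A$, $D$ or $E$ and $g(t,v)=(t+s,\phi v)$ for some $s\geq1$ and some automorphism $\phi$ of $\Delta$.
\end{fact}

\begin{fact}[\cite{Len69}]\label{fact:lenzing}
In a finite-dimensional algebra of finite global dimension, every nilpotent element is a sum of commutators.
\end{fact}

\begin{lemma}\label{lem:periodic}
Let $R$ be a periodic component of $Q$.
\begin{enumerate}
\item Over every algebraically closed field $K$, each oriented cycle of positive length is a sum of commutators in $K(R)$.
\item $R$ has the form described in Fact~\ref{fact:HPR}.
\end{enumerate}
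\end{lemma}
\begin{proof}
Definition~\ref{dfn:quiver} does not involve the field. By Propositions~\ref{prop:meshtype} and~\ref{prop:cohomology} over $K$, the algebra $K(Q)$ is finite-dimensional of finite global dimension. Since $K(R)$ is a quotient of $K(Q)$, Fact~\ref{fact:lenzing} gives (1). In particular $R$ has no loops. By \eqref{eq:pres}, the function $f(x)=\dim K(Q)(-,x)$ satisfies $f(x)+f(\tau x)>f(\theta x)$ in $Q$, and therefore in $R$. This gives (2).
\end{proof}

The arrows of $Q$ fall into $\sigma$-orbits. Those inside a periodic component are cycles. All others are finite chains, on which the equations $\lambda_\alpha\lambda_{\sigma\alpha}=c_\alpha$ can be solved in $k^\times$ for any right-hand sides in $k^\times$.

\begin{lemma}\label{lem:quadratic}
If $\Gamma$ is of type $Q$, then $A$ has a system of arrows with $m_x(\bar\alpha)\in\rad^3A$ for all non-projective $x$.
\end{lemma}
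\begin{proof}
Start with any system of arrows. By \eqref{eq:pres}, for each non-projective $x$ there is a relation $\sum_{\alpha\colon y\to x}\bar\alpha u_\alpha=0$ in which the $u_\alpha$ generate $\rad A(\tau x,-)$. Thus $u_\alpha\equiv c_\alpha\overline{\sigma\alpha}$ modulo $\rad^2A$ with $c_\alpha\in k^\times$. It suffices to find $\lambda_\alpha,\mu_x\in k^\times$ with
\[
\lambda_\alpha\lambda_{\sigma\alpha}=\mu_xc_\alpha\qquad(\alpha\colon y\to x,\ x\text{ non-projective}),
\]
for then $(\lambda_\alpha\bar\alpha)$ is as required. For given $\mu$, these equations are solvable on each chain and, by taking a square root, on each cycle of odd length. On a cycle of even length they are solvable if the alternating product of the right-hand sides is $1$.

Consider a periodic component $\ZZ\Delta/\langle g\rangle$. Its $\tau$-orbits and $\sigma$-orbits correspond to the $\phi$-orbits of vertices and edges of $\Delta$. If $\phi$ reverses an edge, then $s$ is odd and this edge gives a cycle of length $s$. The remaining $\sigma$-orbits are the edges of a tree whose vertices are the $\tau$-orbits. Put $\mu_U=\prod_{x\in U}\mu_x$ for a $\tau$-orbit $U$. The condition coming from an edge between $U$ and $V$ has the form $\mu_U^a=c\mu_V^b$ with $a,b\geq1$ and $c\in k^\times$. These conditions can be met one after another along the tree.
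\end{proof}

\subsection{Twisted traces on preprojective algebras}

The algebra $\Pi=k(\ZZ\Delta/\langle\tau\rangle)$ is the preprojective algebra of $\Delta$ for a bipartite orientation. Recall that paths of length greater than $h-2$ vanish in $\Pi$ and in $k(\ZZ\Delta)$, where $h$ is the Coxeter number.

\begin{definition}
Let $\chi$ be a colour-preserving automorphism of $\Delta$ and let $m\geq1$. We define $T_m(\chi)$ as the quotient of $\bigoplus_v\Pi(v,\chi v)_{2m}$ by the \emph{rotation} relations $q\beta=\chi(\beta)q$, where $\beta$ is the first arrow of the path $q\beta$.
\end{definition}

\begin{proposition}\label{prop:traces}
Let $m\geq2$, and assume $\chi=1$ in type $A$. Then $T_m(\chi)$ is one-dimensional in the cases below, and zero otherwise.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\Delta&\chi&\chr k=2&\chr k=3&\chr k=5\\ \hline
D_n&1&m\leq n-2\text{ even}&&\\
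D_n&\text{order }2&m\leq n-2\text{ odd}&&\\
E_6&1&m=2&m=3&\\
E_6&\text{order }2&m=2,5&&\\
E_7&1&m=2,4,8&m=3&\\
E_8&1&m=2,4,8,14&m=3,9&m=5
\end{array}
\]
\end{proposition}
\begin{proof}
We have $T_m(1)=(\Pi/[\Pi,\Pi])_{2m}$. The assertion for $\chi=1$ is Schedler's computation of this group over $\ZZ$ \cite[Theorem~13.1.1]{Sch16}, tensored with $k$.

Let $\chi\neq1$. Let $c$ be the branch vertex, let $n_i$ be the number of vertices on the $i$-th arm, and let $a_i$ be the cycle of length $2$ at $c$ entering that arm. It is well known that
\[
\Pi(c,c)=k\langle a_1,a_2,a_3\rangle/(a_1+a_2+a_3,\ a_i^{n_i+1}).
\]
We claim that $T_m(\chi)$ is the span of the words of length $m$ in this algebra, modulo $ua_i=\chi(a_i)u$ and modulo $a_i^m=0$ for each arm fixed by $\chi$ (compare \cite[Proposition~11.3.2]{Sch16}). Indeed, a path from $v$ to $\chi v$ avoiding $c$ is a cycle in a fixed arm. Using the mesh relations and rotation, such a cycle can be pushed to the end of the arm, where it vanishes. The same holds for $a_i^m$ on a fixed arm. So the space of words maps onto $T_m(\chi)$. For the inverse map, rotate a path through $c$ so that it starts at $c$, and send all other paths to $0$. This kills an element $um_vu'$ of the mesh ideal if $uu'$ passes through $c$. If it does not, then at most one term passes through $c$, and this term becomes a multiple of $a_i^m$ for a fixed arm. The claim follows.

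Suppose that $\Delta=D_4$ and $\chi$ has order $3$. Only $m=2$ can occur. The words of length $2$ span a line containing $a_i\chi^{-1}(a_i)\neq0$, and this word rotates to $a_i^2=0$.

In the remaining cases $\chi$ exchanges two generators $a,b$, and we eliminate the third. For $D_n$ the relations are $a^2=b^2=(a+b)^{n-2}=0$. Words of length $m>n-2$ vanish. For $m\leq n-2$ only the two alternating words survive. If $m$ is even, they rotate to zero. If $m$ is odd, rotation exchanges them, and the only other relation is that their sum $(a+b)^m$ vanishes. So $T_m(\chi)=k/2k$ in this case.

For $E_6$ the relations are $a^3=b^3=(a+b)^2=0$, and we may assume $m\leq5$. The rotation class of a word $u$ is determined by the run lengths in half a period of $\cdots u\chi(u)u\chi(u)\cdots$. These form a cyclic sequence of an odd number of positive integers with sum $m$, and the class vanishes if an entry exceeds $2$. The remaining relations are $u(a+b)^2=0$ for words $u$ of length $m-2$.
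\begin{itemize}
\item For $m=2$ the only class is $(2)$, and the relation is $4\cdot(2)=0$.
\item For $m=3$ the class $(1,1,1)$ is killed by $u=a$. For $m=4$ the class $(2,1,1)$ is killed by $u=aa$.
\item For $m=5$ the classes are $X=(2,2,1)$ and $Y=(1,1,1,1,1)$. The words $u=aaa$, $aab$, $aba$, $abb$ give the relations $0$, $2X$, $X+Y$, $2X$, and their images under $\chi$ give the same ones.
\end{itemize}
This agrees with the table.
\end{proof}

\subsection{Obstruction spaces}

\begin{definition}
For $\ell\geq3$, let $O_\ell(Q)$ be the cokernel of
\[
\delta\colon\bigoplus_{\alpha\colon y\to x}k(Q)(y,x)_{\ell-1}\to\bigoplus_{x\text{ non-projective}}k(Q)(\tau x,x)_\ell,\qquad
\delta(b)_x=\sum_{\alpha\colon y\to x}(b_\alpha\cdot\sigma\alpha+\alpha\cdot b_{\sigma\alpha}).
\]
Put $O(Q)=\bigoplus_{\ell\geq3}O_\ell(Q)$. We define $O(R)$ for a periodic component $R$ in the same way.
\end{definition}

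Let $q\beta$ be a path from $\tau x$ to $x$ with first arrow $\beta\colon\tau x\to y$. Applying $\delta$ to $q$, placed at the arrow $y\to x$, gives
\begin{equation}\label{eq:rotate}
[q\beta]=\begin{cases}0&\text{if $y$ is injective,}\\ -[(\tau^{-1}\beta)q]&\text{otherwise,}\end{cases}
\end{equation}
where $\tau^{-1}\beta$ is the arrow $x\to\tau^{-1}y$.

\begin{lemma}\label{lem:localize}
We have $O(Q)\cong\bigoplus_RO(R)$, where $R$ runs over the periodic components.
\end{lemma}
\begin{proof}
Killing the non-periodic vertices gives a surjection $O(Q)\to\bigoplus_RO(R)$. Its kernel is spanned by the classes of paths through a non-periodic vertex. Rule \eqref{eq:rotate} replaces a path with vertices $y_0,\dots,y_\ell$ by the path with vertices $y_1,\dots,y_\ell,\tau^{-1}y_1$. If some $y_i$ is not periodic, then some $\tau^{-j}y_i$ is injective. Repeating the rule therefore ends in its first case, and the class is zero.
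\end{proof}

\begin{lemma}\label{lem:compare}
Let $R=\ZZ\Delta/\langle g\rangle$ be a periodic component with $g=\tau^{-r}\phi$, where $\phi$ preserves colours. Let a subscript $\phi$ denote coinvariants.
\begin{enumerate}
\item For $j\geq1$ we have $O_{2rj+2}(R)\cong T_{rj+1}(\phi^j)_\phi$. All other $O_\ell(R)$ vanish.
\item For $j\geq1$ we have $T_{rj}(\phi^j)_\phi=0$ over every algebraically closed field.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A path of length $\ell\geq3$ from $\tau x$ to $x$ lifts to a path $p$ in $\ZZ\Delta$ from a vertex $z=(t,v)$ to $\tau^{-1}g^jz$, where $\ell=2rj+2$. The space $O_\ell(R)$ is spanned by these lifts, subject to the mesh relations, $[gp]=[p]$ and \eqref{eq:rotate}. Applying \eqref{eq:rotate} $\ell$ times gives $[p]=[\tau^{-1}g^jp]=[\tau^{-1}p]$. So $[p]$ depends only on the image $\bar p$ of $p$ in $\ZZ\Delta/\langle\tau\rangle$. Under $[p]\mapsto(-1)^t\bar p$, the relations become those defining $T_{rj+1}(\phi^j)_\phi$.

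(2) A cycle of length $2rj$ in $R$ lifts to a path $p$ from $z$ to $g^jz$. The map $p\mapsto\bar p$ induces a surjection from $(k(R)/[k(R),k(R)])_{2rj}$ onto $T_{rj}(\phi^j)_\phi$. This holds over any field, so Lemma~\ref{lem:periodic}(1) applies.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $R$ be a periodic component of $Q$. If $\chr k=2$ and $R=\ZZ\Delta/\langle\tau^{-r}\phi\rangle$ is exceptional, then $O(R)=O_{2r+2}(R)$ is one-dimensional. Otherwise $O(R)=0$.
\end{proposition}
\begin{proof}
Write $R=\ZZ\Delta/\langle g\rangle$ as in Fact~\ref{fact:HPR}.

\emph{Type $A_n$.} If $\phi=1$, use Lemma~\ref{lem:compare}(1) and Proposition~\ref{prop:traces}. Otherwise $\phi v=n+1-v$ and $s\equiv n+1\pmod2$. We claim that $s\geq n$. If not, $R$ has a cycle of length $s$, running straight from $v=(n+1-s)/2$ to $\phi v$. In characteristic $2$, consider the functional on the path algebra which sends each cycle of length $s$ to $1$ and all other paths to $0$. It kills commutators and all multiples of mesh relations with two terms. A mesh with one term lies on the boundary of $\ZZ A_n$. A cycle of length $s$ starting with such a mesh would lift to a path ending on the opposite boundary, which forces $s\geq n+1$. So the functional is a non-zero trace on the mesh algebra, contradicting Lemma~\ref{lem:periodic}(1). Hence $s\geq n$. The paths spanning $O(R)$ have length at least $s+2>h-2$, and so they vanish.

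In the other types $g=\tau^{-r}\phi$. We compare the two parts of Lemma~\ref{lem:compare} using the table. If $\phi^2=1$, then $\phi$ acts trivially on a one-dimensional space in characteristic $2$.

\emph{Type $D_n$.} Suppose that $\phi$ has order $3$. Then $n=4$, and $T_{rj+1}(\phi^j)\neq0$ would require $rj=1$ and $\phi^j=1$, which is impossible. Now let $\phi^2=1$. Lemma~\ref{lem:compare}(2) with $j=2$ in characteristic $2$ gives $2r>n-2$. So only $j=1$ can contribute to $O(R)$. It does so exactly when $\chr k=2$, $r+1\leq n-2$, and either $r$ is odd and $\phi=1$, or $r$ is even and $\phi\neq1$.

\emph{Type $E_6$.} Since $T_2(1)\neq0$ in characteristic $2$, Lemma~\ref{lem:compare}(2) excludes $r=1$ and $(r,\phi)=(2,1)$. A contribution to $O(R)$ requires $\phi^j=1$ and $rj\in\{1,2\}$, or $\phi^j\neq1$ and $rj\in\{1,4\}$. What remains is $r=4$, $j=1$, $\phi\neq1$, in characteristic $2$.

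\emph{Type $E_7$.} By Lemma~\ref{lem:compare}(2), $r$ divides neither $8$ nor $3$. A contribution requires $rj\in\{1,2,3,7\}$. What remains is $r=7$, $j=1$, in characteristic $2$.

\emph{Type $E_8$.} By Lemma~\ref{lem:compare}(2), $r$ divides none of $8$, $14$ and $9$. A contribution requires $rj\in\{1,2,3,4,7,8,13\}$. What remains is $r=13$, $j=1$, in characteristic $2$.
\end{proof}

\subsection{Normal forms}

\begin{definition}\label{dfn:marked}
If $\chr k=2$, fix for each exceptional component $R$ a path $w^R$ in $R$ whose class spans $O(R)$. For a marking $J$ put
\[
\Gamma(Q,J)=\Gamma\Bigl(Q,\sum_{R\in J}w^R\Bigr),
\]
and let $\Lambda(Q,J)$ be its full DG-subcategory on the projective vertices. Thus $\Gamma(Q,\varnothing)$ is the DG-mesh algebra.

For $\Gamma$ of type $Q$ and a periodic component $R$, let $A_R$ be the quotient of $A=H^0\Gamma$ by the ideal generated by the vertices outside $R$. Let $J(\Gamma)$ be the set of those $R$ for which $A_R\not\cong k(R)$ as $k$-categories.
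\end{definition}

\begin{theorem}\label{thm:normal}
Let $Q$ be a $d$-Auslander quiver.
\begin{enumerate}
\item Every DG-algebra of type $Q$ is quasi-isomorphic to $\Gamma(Q,J)$ for some marking $J$, compatibly with the objects.
\item For every marking $J$ we have $J(\Gamma(Q,J))=J$.
\end{enumerate}
In particular, up to quasi-isomorphism $\Gamma(Q,J)$ does not depend on the choice of the paths $w^R$.
\end{theorem}
\begin{proof}
(1) Write $m=(m_x)$. We show by induction on $\ell\geq3$ that there are a system of arrows and a linear combination $w=\sum\lambda_Rw^R$ with $(m-w)(\bar\alpha)\in\rad^\ell A$. The sum is empty if $\chr k\neq2$. The case $\ell=3$ is Lemma~\ref{lem:quadratic}.

Assume the claim for $\ell$. The arrows define a surjection $k(Q)\to\gr A$, so $(m-w)(\bar\alpha)$ is congruent modulo $\rad^{\ell+1}A$ to the value of some $c\in\bigoplus_xk(Q)(\tau x,x)_\ell$. By Lemma~\ref{lem:localize} and Proposition~\ref{prop:obstruction}, we can write $c=\delta(b)+w'$ with $w'$ a linear combination of the $w^R$. Represent each $b_\alpha$ by paths and replace $\bar\alpha$ by $\bar\alpha-b_\alpha(\bar\alpha)$. Modulo $\rad^{\ell+1}A$, this subtracts the value of $\delta(b)$ from that of $m$, and it does not change the value of any path of length at least $3$. So the claim holds for $\ell+1$ with $w+w'$ in place of $w$. As $\rad A$ is nilpotent, we eventually reach $m(\bar\alpha)=w(\bar\alpha)$.

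Now fix $R$ and $t\in k^\times$. Put $\mu_x=t^2$ for $x\in R$ and $\mu_x=1$ otherwise. Rescale the arrows in $R$ by $t$ and keep those in the other periodic components. On the chains, rescale by a solution of $\lambda_\alpha\lambda_{\sigma\alpha}=\mu_x$, where $x$ is the end of $\alpha$. This multiplies $\lambda_R$ by $t^{-2r}$ and keeps the other coefficients. We may therefore assume that all $\lambda_R\in\{0,1\}$. Proposition~\ref{prop:lift} now gives (1).

(2) Let $A=H^0\Gamma(Q,J)$. If $R\notin J$, then $A_R=k(R)$. Let $R\in J$, and suppose that there is an isomorphism $\Psi\colon k(R)\to A_R$. By a dimension count, the canonical surjection $k(R)\to\gr A_R$ is an isomorphism. After composing $\Psi$ with a graded automorphism of $k(R)$, we may assume that $\gr\Psi$ is this canonical map. A path parallel to an arrow of $R$ has length congruent to $1$ modulo $2r$. Hence $\Psi(\alpha)\equiv\alpha+b_\alpha$ modulo $\rad^{2r+2}A_R$, where $b_\alpha$ has length $2r+1$. It follows that
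\[
0=\Psi(m)\equiv w^R+\delta(b)\pmod{\rad^{2r+3}A_R}.
\]
So $w^R$ vanishes in $O(R)$, contrary to its choice.
\end{proof}

\section{\texorpdfstring{Combinatorial Auslander correspondence for $d$-truncated DG-algebras}{Combinatorial Auslander correspondence for d-truncated DG-algebras}}\label{sec:main}

\subsection{The correspondence from DG-algebras to quivers}

In this subsection $\Lambda$ is a representation-finite $d$-truncated proper connective DG-algebra, and $M$ is an additive generator of $\dem\Lambda$.

\begin{lemma}
The quiver $\AR(\Lambda)$ has no multiple arrows.
\end{lemma}
\begin{proof}
Extend a multiple arrow as far as possible to a sequence of multiple arrows $X_i\to X_{i+1}$ with $X_{i-1}=\tau X_{i+1}$. Then $X_i^{\oplus2}$ is a summand of the middle term of the Auslander--Reiten conflation from $X_{i-1}$ to $X_{i+1}$. Hence $\dim\Hom(M,X_i)$ is a strictly convex function of $i$, and the sequence cannot be periodic. So it is a finite sequence $X_0,\dots,X_n$ with $X_1$ projective and $X_{n-1}$ injective. The function $l_i=\dim H^*X_i$ is convex. By Fact~\ref{fact:AR} we have $l_0<l_1$ and $l_{n-1}>l_n$, a contradiction.
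\end{proof}

\begin{proposition}\label{prop:1to3}
The translation quiver $Q=\AR(\Lambda)$ is $d$-Auslander, and $\Gamma_\Lambda$ is of type $Q$.
\end{proposition}
\begin{proof}
Put $\Gamma=\Gamma_\Lambda$. Let $X$ be indecomposable and non-projective, with Auslander--Reiten conflation $\tau X\xrightarrow{f}E\xrightarrow{g}X$. Represent this triangle in $\demdg\Lambda$ by closed morphisms $f,g$ and a null-homotopy of $gf$. Apply $\RHom_\Lambda(Y,-)$ for $Y\in\Gamma$. Since $g$ is a sink morphism, Lemma~\ref{lem:trunc} shows that $S_X$ is the totalization of
\[
\Gamma(-,\tau X)\to\Gamma(-,E)\to\Gamma(-,X).
\]
This is (M1). It follows that $\RHom(S_X,\Gamma)[2]$ is the totalization of $\Gamma(X,-)\to\Gamma(E,-)\to\Gamma(\tau X,-)$. Now apply $\RHom_\Lambda(-,Y)$ to the triangle. Since $f$ is a source morphism, Lemma~\ref{lem:trunc} identifies this totalization with $DS_{\tau X}$. This is (M2).

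Let $X$ be indecomposable projective, with sink morphism $E\to X$. Its cone $S$ is concentrated in degree $0$, so $\Hom(Y,S[i])=0$ for $Y\in\dem\Lambda$ and $i<0$. Hence $\Gamma(-,E)\cong\rad P_X$, which is (M1).

Thus $\Gamma$ is of type $Q$. It is $d$-truncated, so (A1) and (A2) hold by Proposition~\ref{prop:cohomology}. By the same proposition, the coefficient of a projective vertex $q$ in $\eta\omega^jx$ is $\dim\Hom_\Lambda(q,x[-j])$. So (A3) holds with $x=S[d-1]$, where $S$ is the simple top of $H^0p$.
\end{proof}

\subsection{The correspondence from quivers to DG-algebras}

\begin{proposition}\label{prop:3to1}
Let $Q$ be a $d$-Auslander quiver, let $\Gamma$ be of type $Q$, and let $\Lambda$ be its full DG-subcategory on the projective vertices. Then $\Lambda$ is a representation-finite $d$-truncated proper connective DG-algebra with $\Gamma_\Lambda\simeq\Gamma$ and $\AR(\Lambda)\cong Q$.
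\end{proposition}
\begin{proof}
By Proposition~\ref{prop:cohomology}, $\Gamma$ and $\Lambda$ are proper and $d$-truncated. The restriction functor $F\colon\der\Gamma\to\der\Lambda$ commutes with truncation. It has a right adjoint $G$, given by $(GZ)(x)=\RHom_\Lambda(FP_x,Z)$, and $FG\cong1$. For $Z\in\dem\Lambda$ put $\bar GZ=\tau^{\leq0}GZ$. Then $\bar GZ\in\dem\Gamma$ and $F\bar GZ\cong Z$. For non-projective $x$ we have $FS_x=0$, and hence
\begin{equation}\label{eq:perp}
\RHom(S_x,GZ)=0 .
\end{equation}

\emph{Step 1: the unit induces $P_y\cong\bar GFP_y$.} Let $C$ be the cone of $P_y\to GFP_y$. It is bounded below and $FC=0$. If $H^iC$ is its lowest non-zero cohomology, then $H^iC$ has a simple submodule $S_x$, and $x$ is non-projective. By \eqref{eq:perp}, we get $\Hom(S_x,P_y[i+1])\cong\Hom(S_x,C[i])\neq0$. So $i=1$ by (M2). Thus $C\in\der\Gamma^{\geq1}$, as required. Evaluating at $x$ shows that
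\[
\Gamma(x,y)\to\tau^{\leq0}\RHom_\Lambda(FP_x,FP_y)
\]
is a quasi-isomorphism.

Let $\mathcal X\subset\dem\Lambda$ be the essential image of $\add\Gamma$ under $F$. By Step~1, it consists of the objects $Z$ with $\bar GZ\in\add\Gamma$.

\emph{Step 2: $\mathcal X$ is closed under extensions.} Let $Z_1\to Z\to Z_2\dashrightarrow$ be a triangle with $Z_1,Z_2\in\mathcal X$. By Lemma~\ref{lem:proj}, we must show that $\Hom(\bar GZ,S_y[i])=0$ for all $y$ and all $i\geq1$.

If $y=\tau x$, this space is dual to $\Hom(S_x,\bar GZ[2-i])$ by \eqref{eq:serre}. The latter vanishes by \eqref{eq:perp} and the triangle
\[
(\tau^{\geq1}GZ)[1-i]\to\bar GZ[2-i]\to GZ[2-i]\dashrightarrow,
\]
whose first term lies in $\der\Gamma^{\geq1}$.

Now let $y$ be injective. By Lemma~\ref{lem:trunc}, $\bar GZ$ is an iterated extension of $\bar GZ_1$, $N[-1]$ and $\bar GZ_2$ for a finite-dimensional $A$-module $N$. The outer terms lie in $\add\Gamma$. Since $y$ is not in the image of $\tau$, formula \eqref{eq:ext} gives $\Hom(N[-1],S_y[i])=0$ for $i\geq1$.

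\emph{Step 3: $\mathcal X=\dem\Lambda$.} Let $p$ be a projective vertex and let $x$ be as in (A3). By Proposition~\ref{prop:cohomology}(2), for $0\leq j\leq d-1$ the object $FP_{\omega^jx}$ has one-dimensional cohomology, located at $p$ in degree $-(d-1-j)$. So $\mathcal X$ contains $S[i]$ for every simple $H^0\Lambda$-module $S$ and all $0\leq i\leq d-1$. These objects generate $\dem\Lambda$ under extensions.

Hence the $FP_x$ are the indecomposable objects of $\dem\Lambda$, and $\Gamma\simeq\Gamma_\Lambda$. By Proposition~\ref{prop:1to3} and \eqref{eq:ext}, we get $\AR(\Lambda)\cong Q$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There are bijections between:
\begin{enumerate}
\item Morita equivalence classes of representation-finite $d$-truncated proper connective DG-algebras.
\item Morita equivalence classes of Auslander $d$-truncated proper connective DG-algebras.
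\item Isomorphism classes of pairs $(Q,J)$, where $Q$ is a $d$-Auslander quiver and $J$ is a marking of $Q$.
\end{enumerate}
The bijection from (1) to (3) is $\Lambda\mapsto(\AR(\Lambda),J(\Gamma_\Lambda))$. The pair $(Q,J)$ corresponds to $\Lambda(Q,J)$ in (1) and to $\Gamma(Q,J)$ in (2).
\end{theorem}
\begin{proof}
Let $\Lambda$ be as in (1), and put $(Q,J)=(\AR(\Lambda),J(\Gamma_\Lambda))$. By Proposition~\ref{prop:1to3} and Theorem~\ref{thm:normal}, this pair belongs to (3) and $\Gamma_\Lambda\simeq\Gamma(Q,J)$. By \eqref{eq:ext} the pair depends only on $\Gamma_\Lambda$, hence only on the Morita equivalence class of $\Lambda$. Now $\Lambda$ is Morita equivalent to the full DG-subcategory of $\Gamma_\Lambda$ on the projective objects, and so to $\Lambda(Q,J)$. Thus the map from (1) to (3) is injective. It is surjective by Propositions~\ref{prop:meshtype} and~\ref{prop:3to1} and Theorem~\ref{thm:normal}(2). Finally, $\Lambda\mapsto\Gamma_\Lambda$ is a bijection from (1) to (2) by Fact~\ref{fact:moc}.
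\end{proof}

\subsection{Sharpness and examples}

To show that markings cannot be omitted for any $d$, we use a theorem of Jin. Identify $\ZZ\Delta$ with the Auslander--Reiten quiver of the bounded derived category of type $\Delta$, and let $\mathbb S$ be the Serre functor. An $\mathbb S[d]$-stable set $C$ of vertices is a \emph{$(-d)$-Calabi--Yau configuration} if the following hold.
\begin{itemize}
\item For $c,c'\in C$ and $0\leq j<d$, we have $\Hom(c[j],c')=0$ unless $j=0$ and $c=c'$.
\item For each vertex $z$, we have $\Hom(c[j],z)\neq0$ for some $c\in C$ and some $0\leq j<d$.
\end{itemize}
Let $(\ZZ\Delta)_C$ be obtained by adding a projective-injective vertex $p_c$ and arrows $c\to p_c\to\tau^{-1}c$ for each $c\in C$.

\begin{fact}[{\cite[Theorem~0.7 and Proposition~2.3]{Jin20}}]\label{fact:jin}
For each $(-d)$-Calabi--Yau configuration $C$, there is a $d$-truncated proper connective DG-algebra $\Lambda$ such that $\dem\Lambda$ has Auslander--Reiten quiver $(\ZZ\Delta)_C/\mathbb S[d]$.
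\end{fact}

\begin{proposition}\label{prop:sharp}
For every $d\geq1$, there is a $d$-Auslander quiver with the exceptional component $\ZZ D_{2d+4}/\langle\tau^{2d+1}\rangle$.
\end{proposition}
\begin{proof}
Put $n=2d+4$ and $r=2d+1$. In this proof we label the vertices of $\ZZ D_n$ by $(t;q)$ with $t\in\ZZ$ and $q\in\{1,\dots,n-2,+,-\}$. The arrows are $(t;q)\to(t;q+1)\to(t+1;q)$ for $q<n-2$ and $(t;n-2)\to(t;\pm)\to(t+1;n-2)$. The functors $\tau^{-1}$, $[1]$ and $\mathbb S[d]$ increase $t$ by $1$, by $n-1=r+2$ and by $(d+2)r$, respectively. Knitting shows the following.
\begin{itemize}
\item $\Hom((0;1),-)$ is supported on all vertices $(0;q)$, and on $(n-1-q;q)$ for $q\leq n-2$.
\item $\Hom((0;+),-)$ is supported on the vertices $(t;q)$ with $q\leq n-2$ and $n-1-q\leq t\leq n-2$, on $(t;+)$ for $t=0,2,\dots,n-2$, and on $(t;-)$ for $t=1,3,\dots,n-3$.
\end{itemize}
Let $C$ be the union of the $\tau^r$-orbits of $X=(-1;1)$ and $Y=(0;+)$. We list the residues of $t$ modulo $r$ which are reached from $X[j]$ and $Y[j]$ for $0\leq j<d$.
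\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{row}&\text{from the }X[j]&\text{from the }Y[j]\\ \hline
1&-1,0,\dots,2d-2&1,3,\dots,2d-1\\
2,\dots,n-2&\text{at least }-1&\text{at least }0,1,\dots,2d-1\\
+&-1,1,\dots,2d-3&0,2,\dots,4d\\
-&-1,1,\dots,2d-3&1,3,\dots,4d-1
\end{array}
\]
Every residue occurs in every row. The residue $-1$ in row $1$ and the residue $0$ in row $+$ arise only from the identities of $X$ and $Y$. So $C$ is a $(-d)$-Calabi--Yau configuration. By Fact~\ref{fact:jin} and Proposition~\ref{prop:1to3}, the quiver $Q'=(\ZZ D_n)_C/\langle\tau^{(d+2)r}\rangle$ is $d$-Auslander.

Let $Q=(\ZZ D_n)_C/\langle\tau^r\rangle$, where $\tau^r$ sends $p_c$ to $p_{\tau^rc}$. The covering $Q'\to Q$ commutes with $\theta$, $\tau$ and $\pi$. Levels in $Q'$ are defined modulo $2(d+2)r$, and the covering is injective on each level. Each expression $\theta\theta_ix-\tau\theta_{i-1}x$ is supported on a single level. So the covering commutes with every $\theta_i$, and hence with $\eta$ and $\omega$. Therefore (A1)--(A3) pass from $Q'$ to $Q$. The periodic component of $Q$ is exceptional because $r=n-3$ is odd.
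\end{proof}

For $d=1$, the component $\ZZ D_6/\langle\tau^3\rangle$ is the one in Riedtmann's smallest non-standard example \cite{Rie83}.

\begin{cor}\label{cor:main}
For every $d\geq1$, the following hold for representation-finite $d$-truncated proper connective DG-algebras.
\begin{enumerate}
\item The translation quiver $\AR(\Lambda)$ is a complete Morita invariant if and only if $\chr k\neq2$.
\item There are only finitely many Morita equivalence classes with a given number of indecomposable objects.
\item If there is a $k$-linear equivalence $\dem\Lambda\simeq\dem{\Lambda'}$ which is compatible with $\tau$ on isomorphism classes, then $\Lambda$ and $\Lambda'$ are Morita equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. For (2), there are only finitely many pairs $(Q,J)$ with a given number of vertices, since $Q$ has no multiple arrows. An equivalence as in (3) identifies $H^0\Gamma_\Lambda$ with $H^0\Gamma_{\Lambda'}$ and $\AR(\Lambda)$ with $\AR(\Lambda')$, so it also identifies the markings.
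\end{proof}

We end with two small examples.

\begin{example}
Let $Q$ be the quiver $x_1\to x_2\to\dots\to x_{3d}$ with $\tau x_i=x_{i-2}$, where $x_i=0$ for $i\leq0$. Then $\eta x_i=x_i+x_{i-1}$ and $\omega x_i=x_{i-3}$. So $\omega^d=0$, and (A3) holds for the projective vertices $x_1$ and $x_2$ with $x=x_{3d-2}$ and $x=x_{3d}$. We get $\Lambda(Q,\varnothing)=k(1\to2)$, and the associated Auslander DG-algebra is the DG-mesh algebra of $Q$. For $d=2$ this is the DG-quiver computed in \cite{Moc26}.
\end{example}

\begin{example}
Let $d=2$, and consider the quiver $a\to b\to c$ together with two isolated vertices $u$ and $v$. It carries the two translations
\[
\tau c=a,\ \ \tau a=c,\ \ \tau v=u\qquad\text{and}\qquad\tau c=a,\ \ \tau a=u,\ \ \tau v=c .
\]
In the first case $\omega$ sends $(a,b,v)$ to $(c,c,u)$, and in the second case to $(u,u,c)$. In both cases $\omega c=\omega u=0$, the projective vertices are $b$ and $u$, and (A3) holds with $x\in\{a,v\}$. The corresponding DG-algebras are $k[\varepsilon]/(\varepsilon^2)\times k$ and $k(1\xrightarrow{\varepsilon}2)$, with $\varepsilon$ in degree $-1$. Their $2$-extended module categories are equivalent as $k$-linear categories, but the DG-algebras are not Morita equivalent. So the condition on $\tau$ in Corollary~\ref{cor:main}(3) cannot be dropped.
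\end{example}

\end{document}
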